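\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\bA}{\mathbb A}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfh}{\mathsf h}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\ff}{\mathbf f}
\newcommand{\tf}{\widetilde{\mathbf f}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
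\newcommand{\cX}{\mathcal X}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bK}{\mathbb K}
\newcommand{\fD}{\mathfrak D}
\newcommand{\hD}{\widehat{\triangle}_0}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title[Braid group action through boson relations]
{Braid group action on quantum virtual Grothendieck rings through boson relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jang, Lee and Oh proved that reflections of Dynkin quivers define a braid group action on the
quantum virtual Grothendieck ring $\fK_q(\g)$, given by explicit formulas on the bosonic extension
$\hA$ of $U_q^+(\g)$. We give a short proof that is uniform in $\g$. The action on $\hA$ is derived
from a Jacobi identity for a $q$-bracket and the non-degeneracy of the twisted derivations of
$U_q^+(\g)$, with no case-by-case computation and without Lusztig's symmetries. We then identify it
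with the reflections on $\fK_q(\g)$ by a dimension count and a truncation, using neither cluster
algebras nor quiver Hecke algebras.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Lusztig's symmetries of a quantum group \cite{L} do not preserve its positive half. They have
analogues, however, on an algebra built from infinitely many copies of that half, the
\emph{bosonic extension}. Hernandez and Leclerc \cite{HL} found this algebra, in simply-laced types,
as a presentation of the quantum Grothendieck ring of a quantum loop algebra. In the other types the
same role is played by the quantum virtual Grothendieck ring $\fK_q=\fK_q(\g)$ of \cite{KO,JLO1}.
The purpose of this paper is to give a simpler proof of the braid group action on these algebras,
which is the main theorem of Jang, Lee and Oh \cite[Theorem D, Theorem 8.1]{JLO2}.

Let $\g$ be a finite-dimensional simple Lie algebra with Cartan matrix $(\sfc_{i,j})_{i,j\in I}$ and
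simple roots $\al_i$. Write $(\al_i,\al_j)=d_i\sfc_{i,j}$ with $\min d_i=1$, and put $q_i=q^{d_i}$ and
$\kk=\mathbb Q(q^{1/2})$. The bosonic extension $\hA$ is the $\kk$-algebra with generators $\y_{i,m}$
$(i\in I,\ m\in\Z)$, subject to the \emph{Serre relations} and the \emph{boson relations}
\begin{align}
&\sum_{s=0}^{1-\sfc_{i,j}}(-1)^s\,\y_{i,m}^{(s)}\,\y_{j,m}\,\y_{i,m}^{(1-\sfc_{i,j}-s)}=0
&&(i\ne j),\label{eq:serre}\\
&\y_{i,m}\y_{j,l}=q^{(-1)^{m+l}(\al_i,\al_j)}\y_{j,l}\y_{i,m}
+\delta_{i,j}\delta_{l,m+1}(1-q_i^{-2})&&(m<l).\label{eq:boson}
\end{align}
Here $\y_{i,m}^{(s)}=\y_{i,m}^s/[s]_{q_i}!$. We call $m$ the \emph{level} of $\y_{i,m}$.
The theorem of \cite{JLO2} has two parts. The first concerns $\hA$ alone.

\begin{thmx}\label{thm:A}
For each $i\in I$ there is an automorphism $T_i$ of $\hA$ such that
$T_i^{\pm1}(\y_{i,m})=\y_{i,m\mp1}$ and, for $j\ne i$ and $n=-\sfc_{i,j}$,
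\begin{align*}
T_i(\y_{j,m})&=(q_i-q_i^{-1})^{-n}\sum_{s=0}^n(-1)^sq_i^{n/2-s}\,
\y_{i,m}^{(s)}\,\y_{j,m}\,\y_{i,m}^{(n-s)},\\
T_i^{-1}(\y_{j,m})&=(q_i-q_i^{-1})^{-n}\sum_{s=0}^n(-1)^sq_i^{n/2-s}\,
\y_{i,m}^{(n-s)}\,\y_{j,m}\,\y_{i,m}^{(s)}.
\end{align*}
These automorphisms satisfy the relations of the braid group $B_\g$.
\end{thmx}

The second part identifies $T_i$ with a reflection of Dynkin quivers. A Dynkin quiver $Q$ singles out
fundamental characters $\x^Q_{j,m}\in\fK_q$; see Section~\ref{subsec:recall}. Let
$\bK_q=\kk\otimes_{\Z[q^{\pm1/2}]}\fK_q$.

\begin{thmx}\label{thm:B}
For every Dynkin quiver $Q$ there is an isomorphism $\Theta_Q\colon\hA\to\bK_q$ sending $\y_{j,m}$ to
$\x^Q_{j,m}$. If $i$ is a source of $Q$, then
\[
\Theta_{s_iQ}\Theta_Q^{-1}=\Theta_QT_i\Theta_Q^{-1}.
\]
The action of $B_\g$ transported by $\Theta_Q$ preserves $\fK_q$.
\end{thmx}

\begin{remark}
The preprint \cite{JLO2} prints \eqref{eq:boson} together with the opposite shift
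$T_i(\y_{i,m})=\y_{i,m+1}$. These two conventions do not match. In type $A_2$, the element
$z=T_1(\y_{2,0})$ satisfies $\y_{1,0}z=q^{-1}z\y_{1,0}$, whereas
$\y_{1,-1}\y_{2,0}=q\,\y_{2,0}\y_{1,-1}$. Only the numbering of the levels is at stake. The substitution
$m\mapsto-m$ turns our formulas into the printed ones, and turns \eqref{eq:boson} into the same
relation with $q^{-1}$ in place of $q$, which is the convention of \cite{KKOP3}.
\end{remark}

In simply-laced types the action was announced by Kashiwara, Kim, Oh and Park \cite{KKOP1}. We know of
two proofs that cover all finite types. In \cite{JLO2}, the isomorphisms $\Theta_Q$ are obtained from
quantum cluster algebras, quantum $T$-systems and $R$-matrices for quiver Hecke algebras, and the braid
relations are then checked type by type. In \cite[Theorem 3.1]{KKOP3}, Theorem~\ref{thm:A} is proved
for all symmetrizable Cartan matrices by transferring the Serre relations and the braid relations from
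Lusztig's symmetries. That proof therefore rests on \cite[Chapters 37 and 39]{L}, including the
computations in rank two made there.

Our proof of Theorem~\ref{thm:A} quotes one fact about quantum groups: an element of $U_q^+(\g)$ killed
by all twisted derivations is a scalar. It has three steps.
\begin{enumerate}[(1)]
\item The boson relations are preserved by $T_i$ because of a Jacobi identity.
\item The Serre relations then need no computation. A Serre element $q$-commutes with all other
levels. Its image inherits this property, and so is a scalar of non-zero weight, that is, zero.
\item The formula for $T_i(\y_{j,0})$ remains true for every element of level $0$ that satisfies the
same relations with the $\y_{i,m}$ as a generator does. Each braid relation follows by conjugation.
\end{enumerate}
The boson relations also control Theorem~\ref{thm:B}. For a bipartite quiver they can be read off from
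the extreme monomials of the fundamental characters, and a dimension count gives the rest of the
presentation. For this part we quote basic properties of $\fK_q$ from \cite{KO,JLO1}, listed in
Section~\ref{subsec:recall}. Lusztig's symmetries appear only in Section~\ref{subsec:integral}, where
we use the classical dual PBW basis, as \cite{JLO2} does, to pass from $\bK_q$ to $\fK_q$. No result of
\cite{JLO2} or \cite{KKOP3} is used. We do not reprove their separate theorems on canonical bases.

Several ingredients have precedents. Brackets with adjacent levels are interpreted as derivations in
\cite{KKOP2}, and are used in \cite{KKOP4} to bound the levels of an element. Replacing Serre relations
by non-degeneracy is familiar from Nichols algebras \cite{Hec}. The $\mathfrak{sl}_2$-operators below
are close to those of Berenstein and Greenstein \cite{BG}, and the localization in
Section~\ref{subsec:local} is a form of Cauchon's deletion of derivations \cite{Cau}. The conjugation
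in step (3) imitates the classical proof of the braid relations in a Chevalley group
(\cite[Lemma 56]{St}, \cite[9.3.2]{Sp}). Starting from a bipartite quiver follows \cite[\S7]{HL}.

Section~\ref{sec:bracket} sets up the bracket. Section~\ref{sec:auto} constructs $T_i$, and
Section~\ref{sec:braid} completes the proof of Theorem~\ref{thm:A}. Section~\ref{sec:K} proves
Theorem~\ref{thm:B}.

\subsection*{Convention}
\begin{itemize}
\item A graded algebra is a $\kk$-algebra graded by the root lattice. For homogeneous $x,y$ we write
$(x,y)=(\wt x,\wt y)$.
\item When an index $i$ is fixed, $v=q_i$, and $[r]$, $[r]!$, $\qb{n}{r}$ are the symmetric quantum
integers, factorials and binomial coefficients in $v$.
\item The subalgebras generated by the indicated levels are written $\hA[m]$, $\hA[m,l]$, $\hA_{\ge m}$
and $\hA_{\le m}$.
\end{itemize}

\section{Brackets and derivations}\label{sec:bracket}

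In this section we rewrite the relations of $\hA$ in terms of a bracket, and show that the bracket
detects levels.

\subsection{The bracket}
In a graded algebra put
\[
\{x,y\}=q^{-(x,y)/2}xy-q^{(x,y)/2}yx
\]
for homogeneous $x,y$, and extend bilinearly. Brackets with scalars vanish. A homomorphism that
transforms weights by an isometry preserves brackets. Expanding both sides gives the Leibniz rules
\begin{equation}\label{eq:leibniz}
\begin{aligned}
\{xy,z\}&=q^{-(x,z)/2}x\{y,z\}+q^{(y,z)/2}\{x,z\}y,\\
\{x,yz\}&=q^{-(x,z)/2}\{x,y\}z+q^{(x,y)/2}y\{x,z\},
\end{aligned}
\end{equation}
and the Jacobi identity
\begin{equation}\label{eq:jacobi}
\{\{x,y\},z\}-\{x,\{y,z\}\}=q^{e}\{x,z\}y-q^{-e}y\{x,z\},\qquad 2e=(y,z)-(x,y).
\end{equation}

For $a$ of weight $\pm\al_i$, define operators
\[
L_a=\frac{\{a,\cdot\,\}}{v-v^{-1}},\qquad R_a=\frac{\{\,\cdot,a\}}{v-v^{-1}},\qquad
L_a^{(r)}=\frac{L_a^r}{[r]!},\qquad R_a^{(r)}=\frac{R_a^r}{[r]!}.
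\]
Let $\lambda$ and $\rho$ be left and right multiplication by $a$. If $(a,x)=-nd_i$, the quantum binomial
theorem gives
\begin{equation}\label{eq:expand}
\begin{aligned}
(v-v^{-1})^rR_a^{(r)}x&=\frac1{[r]!}\prod_{s=0}^{r-1}\bigl(v^{n/2-s}\rho-v^{s-n/2}\lambda\bigr)x\\
&=\sum_{s=0}^r(-1)^sv^{(n-r+1)(r/2-s)}a^{(s)}xa^{(r-s)}.
\end{aligned}
\end{equation}
The formula for $L_a^{(r)}x$ is obtained by reversing the products.

Let $\tA$ be the algebra defined by the boson relations alone. Both $\tA$ and $\hA$ are graded by
$\wt\y_{i,m}=(-1)^m\al_i$. Both carry the shift automorphism $\y_{i,m}\mapsto\y_{i,m+1}$ and the
$\kk$-linear anti-involution $\star\colon\y_{i,m}\mapsto\y_{i,-m}$, which satisfies
$\{x,y\}^\star=\{y^\star,x^\star\}$. Write $L_{i,m},R_{i,m}$ for the operators attached to $a=\y_{i,m}$,
and drop $i$ when it is fixed. The relations \eqref{eq:serre} and \eqref{eq:boson} become
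\[
R_{i,m}^{(1-\sfc_{i,j})}\y_{j,m}=0\quad(i\ne j),\qquad
\{\y_{i,m},\y_{j,l}\}=\delta_{i,j}\delta_{l,m+1}(q_i-q_i^{-1})\quad(m<l),
\]
and $R$ may be replaced by $L$ in the first. By \eqref{eq:leibniz},
\begin{equation}\label{eq:far}
\{\tA_{\le m-1},\tA_{\ge m+1}\}=0.
\end{equation}

\begin{lemma}\label{lem:rankone}
Let $j\ne i$ and $n=-\sfc_{i,j}$. In $\tA$ put $a=\y_{i,0}$ and $u_r=R_0^{(r)}\y_{j,0}$. Then
\begin{enumerate}[\rm(a)]
\item $\{u_r,\y_{k,1}\}=\delta_{j,k}(q_j-q_j^{-1})\qb nr a^r$ for all $k\in I$ and $r\ge0$;
\item $L_{-1}u_r=[n-r+1]u_{r-1}$ for $r\ge1$;
\item $R_1a^r=L_{-1}a^r=[r]a^{r-1}$ for $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $r=0$ is a boson relation. Apply \eqref{eq:jacobi} to $(u_r,a,\y_{k,1})$. The second term
on the left vanishes, since $\{a,\y_{k,1}\}$ is a scalar. For $k\ne j$ the claim follows by induction.
For $k=j$ we have $q^e=v^{n-r}$, so induction gives
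$[r+1]\{u_{r+1},\y_{j,1}\}=[n-r]\{u_r,\y_{j,1}\}a$, as required.

(b) Applied to $(\y_{i,-1},x,a)$, the identity \eqref{eq:jacobi} is the $\mathfrak{sl}_2$-relation
\[
(R_0L_{-1}-L_{-1}R_0)x=[(a,x)/d_i]\,x.
\]
Since $L_{-1}u_0=0$, the claim follows by induction from $[n-r+1][r]+[n-2r]=[r+1][n-r]$.

(c) This is immediate from \eqref{eq:leibniz}.
\end{proof}

\subsection{Detecting levels}
Let $\tf$ be the free $\kk$-algebra on generators $\theta_i$ of weight $\al_i$, and let
$\ff\simeq U_q^+(\g)$ be its quotient by the Serre relations. Define operators $\partial_k,\partial_k'$
on $\tf$ by $\partial_k\theta_j=\partial'_k\theta_j=\delta_{j,k}$ and
\[
\partial_k(fg)=f\,\partial_kg+q^{-(\theta_k,g)}(\partial_kf)g,\qquad
\partial'_k(fg)=(\partial'_kf)g+q^{-(\theta_k,f)}f\,\partial'_kg.
\]
The fact that we quote is that these operators descend to $\ff$ and that, on $\ff$,
\begin{equation}\label{eq:nondeg}
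\textstyle\bigcap_k\ker\partial_k=\bigcap_k\ker\partial'_k=\kk
\end{equation}
(\cite[Lemma 3.4.7]{K}, \cite[1.2.15, 33.1.3]{L}). Note that $\theta_i$ is not a zero divisor in $\ff$.
Indeed, if $f\ne0$ is homogeneous and $N$ is maximal with $\partial_i^Nf\ne0$, then $\partial_i^{N+1}$
sends both $f\theta_i$ and $\theta_if$ to non-zero multiples of $\partial_i^Nf$.

Write $f\mapsto f_{[m]}$ for the substitution $\theta_j\mapsto\y_{j,m}$. For homogeneous $f\in\tf$,
$u\in\tA_{\le m-1}$ and $u'\in\tA_{\ge m+1}$, the Leibniz rules give
\begin{equation}\label{eq:deriv}
\{uf_{[m]},\y_{k,m+1}\}=c\,u\,(\partial_kf)_{[m]},\qquad
\{\y_{k,m-1},f_{[m]}u'\}=c'\,(\partial'_kf)_{[m]}\,u',
\end{equation}
where $c,c'\in\kk^\times$ depend only on $k$, $m$ and the total weight.

Until the end of Section~\ref{sec:braid} we assume $\hA\ne0$, since otherwise Theorem~\ref{thm:A} is
trivial. (Proposition~\ref{prop:bipartite} shows independently that $\hA\neq0$.) The first assertion of
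the next lemma is known \cite{KKOP2}; we include its short proof.

\begin{lemma}\label{lem:levels}
Multiplication in increasing order of levels is a linear isomorphism
$\ff^{\otimes(l-m+1)}\to\hA[m,l]$. In particular $\hA_{\ge m}\cap\hA_{\le l}=\hA[m,l]$. Moreover, let
$x\in\hA[-1,0]$ be homogeneous.
\begin{enumerate}[\rm(a)]
\item If $\{\y_{k,-2},x\}=\{x,\y_{k,1}\}=0$ for all $k$, then $x\in\kk$.
\item If $\{x,\y_{k,1}\}\in\hA_{\ge0}$ for all $k$, then $x\in\hA[-1]+\hA[0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map is onto by the boson relations. Its kernel is graded, and by \eqref{eq:deriv} it is stable
under the $\partial_k$ acting on the last factor. Apply these operators to a non-zero element of the
kernel as long as the result stays non-zero. By \eqref{eq:nondeg} we reach an element of
$\ff^{\otimes(l-m)}\otimes1$. Repeating this with the other factors puts a non-zero scalar in the
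kernel, a contradiction.

Now view $x$ in $\ff\otimes\ff$. In (a) it is killed by all $\partial'_k\otimes1$ and
$1\otimes\partial_k$, so it is a scalar. In (b) all $(1\otimes\partial_k)x$ lie in $1\otimes\ff$, so the
image of $x$ in $(\ff/\kk)\otimes\ff$ lies in $(\ff/\kk)\otimes1$.
\end{proof}

\section{Automorphisms}\label{sec:auto}

We now fix $i$ and construct $T_i$. Put $n_j=-\sfc_{i,j}$ for $j\ne i$. By \eqref{eq:expand}, the
formulas for $T_i$ in Theorem~\ref{thm:A} read
\begin{equation}\label{eq:defT}
T_i(\y_{i,m})=\y_{i,m-1},\qquad T_i(\y_{j,m})=R_m^{(n_j)}\y_{j,m}\quad(j\ne i),
\end{equation}
and those for $T_i^{-1}$ say that $T_i^{-1}=\star\, T_i\,\star$.

\begin{proposition}\label{prop:auto}
The formulas \eqref{eq:defT} define an automorphism of $\hA$ with inverse $\star\,T_i\,\star$. It
commutes with the shift, acts on weights by $s_i$, and satisfies
\begin{equation}\label{eq:string}
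T_i\bigl(L_m^{(r)}\y_{j,m}\bigr)=R_m^{(n_j-r)}\y_{j,m}\qquad(j\ne i,\ 0\le r\le n_j).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Boson relations.} Let $z_{j,m}\in\hA$ be the proposed image of $\y_{j,m}$. It has weight
$(-1)^ms_i\al_j$. By shifting, it is enough to compute $\{z_{j,0},z_{k,l}\}$ for $l\ge1$. The case
$j=k=i$ is clear. If $j=i\ne k$, the bracket vanishes by \eqref{eq:far}. Let $j\ne i$. Then
$\{z_{j,0},\y_{i,m}\}=0$ for all $m\ge0$: for $m=0$ this is a Serre relation, for $m=1$ it is
Lemma~\ref{lem:rankone}(a), and for $m\ge2$ it is \eqref{eq:far}. This settles $k=i$. For $k\ne i$, only
$l=1$ is not covered by \eqref{eq:far}. Since $\{z_{j,0},\y_{i,1}\}=0$, the Jacobi identity says that
$\{z_{j,0},\cdot\,\}$ commutes with $R_1$. So Lemma~\ref{lem:rankone}(a) and (c) give
\[
\{z_{j,0},z_{k,1}\}=R_1^{(n_k)}\{z_{j,0},\y_{k,1}\}
=\delta_{j,k}(q_j-q_j^{-1})R_1^{(n_j)}\y_{i,0}^{n_j}=\delta_{j,k}(q_j-q_j^{-1}).
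\]

Thus \eqref{eq:defT} defines a homomorphism $T_i\colon\tA\to\hA$ which preserves brackets. In
particular $T_iL_m=L_{m-1}T_i$, so Lemma~\ref{lem:rankone}(b) gives \eqref{eq:string}. Taking $r=n_j$,
we get
\begin{equation}\label{eq:onto}
\y_{i,m}=T_i(\y_{i,m+1}),\qquad \y_{j,m}=T_i\bigl(L_m^{(n_j)}\y_{j,m}\bigr)\quad(j\ne i).
\end{equation}

\emph{Serre relations.} Let $S\in\tA[0]$ be the left side of any Serre relation of level $0$.
Lemma~\ref{lem:rankone}(a), applied to the two indices of $S$ with $r=n+1$, shows together with
\eqref{eq:far} that $\{S,\tA_{\ge1}\}=0$. As $S^\star=\pm S$, also $\{\tA_{\le-1},S\}=0$. By
\eqref{eq:onto}, every $\y_{k,1}$ lies in $T_i(\tA_{\ge1})$ and every $\y_{k,-2}$ lies in
$T_i(\tA_{\le-1})$. Hence Lemma~\ref{lem:levels}(a) applies to $T_i(S)\in\hA[-1,0]$, and $T_i(S)$ is a
scalar. Its weight is non-zero, so $T_i(S)=0$.

Therefore $T_i$ descends to $\hA$. By \eqref{eq:onto}, $\star\,T_i\,\star$ is a right inverse of $T_i$.
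Conjugating by $\star$ shows that it is also a left inverse.
\end{proof}

\section{Braid group action}\label{sec:braid}

In this section we extend the second formula in \eqref{eq:defT} beyond the generators, and deduce the
braid relations.

\subsection{Diagonalizing the brackets}
Let $a$ be an invertible element of weight $\al_i$ in a graded algebra. We say that a homogeneous
element $z$ has \emph{type} $(s,t)\in\Z^2$ if
\[
(a,z)=-(s+t)d_i\qquad\text{and}\qquad aza^{-1}=v^{s-t}z.
\]
Types add under multiplication, the spans of the different types form a direct sum, and $a$ has type
$(-1,-1)$. For $z$ of type $(s,t)$ and $r\in\Z$, put $z\sh r=v^{r(s-t)/2}za^r$. This has type
$(s-r,t-r)$, and $z\sh r\sh{r'}=z\sh{r+r'}$. By definition $L_az=[s]\,z\sh1$ and $R_az=[t]\,z\sh1$, so
\begin{equation}\label{eq:diag}
L_a^{(r)}z=\qb sr z\sh r,\qquad R_a^{(r)}z=\qb tr z\sh r.
\end{equation}

\begin{lemma}\label{lem:types}
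Let $x$ be homogeneous with $(a,x)=-nd_i$, $n\ge0$, and $R_a^{n+1}x=0$. Then $x=\sum_{s=0}^nx_s$ with
$x_s$ of type $(s,n-s)$, and $R_a^{(n)}x=x_0\sh n$.
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, $x$ is killed by $\prod_{s=0}^n(\operatorname{Ad}a-v^{2s-n})$. Let $x_s$ be its
eigencomponents, and use \eqref{eq:diag}.
\end{proof}

\subsection{An intrinsic formula for $T_i$}\label{subsec:local}
Fix $i$ and put $a=\y_{i,0}$. Let $\cC_i$ be the subalgebra of $\hA[0]$ generated by the elements
$L_0^{(r)}\y_{j,0}$ with $j\ne i$ and $0\le r\le n_j$. As in \cite[38.1.6]{L},
\begin{equation}\label{eq:kernel}
\cC_i=\hA[0]\cap\ker L_{-1}.
\end{equation}
Indeed, $L_{-1}\cC_i=0$ by Lemma~\ref{lem:rankone}(a) and $\star$. The Serre relations show that $\cC_i$
is stable under $L_0$, so $\hA[0]=\sum_r\cC_ia^r$. If $x=\sum_{r\le N}c_ra^r$ is homogeneous, with
homogeneous $c_r\in\cC_i$ and $c_N\ne0$, then $L_{-1}^Nx$ is a non-zero multiple of $c_N$ by
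Lemma~\ref{lem:rankone}(c). So $L_{-1}x=0$ forces $N=0$.

\begin{proposition}\label{prop:local}
Let $x\in\hA[0]$ be homogeneous with $(a,x)=-nd_i$, $n\ge0$. If
\[
L_{-1}x=R_1x=R_0^{n+1}x=0,
\]
then $T_i(x)=R_0^{(n)}x$.
\end{proposition}

\begin{proof}
The element $a$ is not a zero divisor in $\hA[0]\simeq\ff$. Its powers form an Ore set, because the
Serre relations give $a^{n_j+r}\y_{j,0}\in\hA[0]a^r$ and $\y_{j,0}a^{n_j+r}\in a^r\hA[0]$. Let
$\cB=\hA[0][a^{-1}]$. By Lemma~\ref{lem:types} its generators are sums of elements having a type, so
$\cB=\bigoplus\cB_{s,t}$ is graded by types. Define linear maps to $\cB$ by
\[
\varphi(z)=\delta_{s,0}\,z\sh t\quad(z\in\cB_{s,t},\ s\ge0),\qquad\quad
\psi(z)=\delta_{t,0}\,z\quad(z\in\cB_{s,t},\ t\ge0).
\]
Both are algebra homomorphisms on their domains. For $\varphi$ this is the identity
$z\sh t\,z'\sh{t'}=v^{-(t+t')^2/2}zz'a^{t+t'}$, where $z,z'$ have types $(0,t),(0,t')$.

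Write $\y_{j,0}=\sum_{s=0}^{n_j}z_s$ with $z_s$ of type $(s,n_j-s)$. By \eqref{eq:diag},
\[
L_0^{(r)}\y_{j,0}=\sum_{s\ge r}\qb sr z_s\sh r,\qquad
R_0^{(n_j-r)}\y_{j,0}=\sum_{s\le r}\qb{n_j-s}{n_j-r}z_s\sh{n_j-r}.
\]
The first element is in the domain of $\varphi$, the second is in the domain of $\psi$, and both are
sent to $z_r\sh{n_j-r}$. By \eqref{eq:string}, it follows that $\psi T_i=\varphi$ on $\cC_i$.

Now $x\in\cC_i$ by \eqref{eq:kernel}. Since $R_0T_i(x)=T_i(R_1x)=0$, all components of $T_i(x)$ have
$t=0$, by \eqref{eq:diag}. With Lemma~\ref{lem:types} we conclude that
$T_i(x)=\psi T_i(x)=\varphi(x)=x_0\sh n=R_0^{(n)}x$.
\end{proof}

\subsection{Reduced words}

\begin{lemma}\label{lem:reduced}
Let $w=s_{i_1}\cdots s_{i_r}$ be a reduced expression and $U=T_{i_1}\cdots T_{i_r}$. If $w\al_j>0$, then
$U(\y_{j,0})\in\hA[0]$.
\end{lemma}

\begin{proof}
We use induction on $r$. By the defining formulas, $T_i$ preserves $\hA_{\le0}$, its inverse preserves
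$\hA_{\ge1}$, and $T_i(\hA_{\ge1})$ lies in the algebra generated by $\hA_{\ge1}$ and $\y_{i,0}$. So
$U(\hA_{\ge1})$ lies in the algebra generated by $\hA_{\ge1}$ and the elements
$T_{i_1}\cdots T_{i_{t-1}}(\y_{i_t,0})$, $t\le r$. By the induction hypothesis,
$U(\hA_{\ge1})\subset\hA_{\ge0}$. Shifting, we see that $x=U(\y_{j,0})$ lies in
$\hA_{\ge-1}\cap\hA_{\le0}=\hA[-1,0]$. For every $k$,
\[
\{x,\y_{k,1}\}=U\{\y_{j,0},U^{-1}\y_{k,1}\}\in U\{\y_{j,0},\hA_{\ge1}\}
\subset U(\hA_{\ge1})\subset\hA_{\ge0}.
\]
Hence $x\in\hA[-1]+\hA[0]$ by Lemma~\ref{lem:levels}(b). Its weight is a positive root, so
$x\in\hA[0]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $i\ne j$, and let $h$ be the order of $s_is_j$. By Proposition~\ref{prop:auto}, it remains to show
that the two alternating products of $T_i$ and $T_j$ with $h$ factors agree on each $\y_{k,0}$.

For either choice of $l\in\{i,j\}$, the two products can be written as $UT_l$ and $T_{l'}U$, where $U$
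is an alternating product with $h-1$ factors and $l'\in\{i,j\}$. The Weyl group element $w$ underlying
$U$ satisfies $w\al_l=\al_{l'}$. So $d_l=d_{l'}$, and Lemma~\ref{lem:reduced} gives
$\kappa_l\in\kk^\times$ such that
\[
U(\y_{l,m})=\kappa_l\,\y_{l',m}\qquad\text{for all }m.
\]
If $k\in\{i,j\}$, choose $l=k$. Then both products send $\y_{k,0}$ to $\kappa_l\,\y_{l',-1}$.

Let $k\notin\{i,j\}$, and put $n=-\sfc_{l,k}$ and $x=U(\y_{k,0})$. Then $x\in\hA[0]$ by
Lemma~\ref{lem:reduced}. Applying $U$ to the relations
$L_{l,-1}\y_{k,0}=R_{l,1}\y_{k,0}=R_{l,0}^{n+1}\y_{k,0}=0$ shows that $x$ satisfies the hypotheses of
Proposition~\ref{prop:local} for the index $l'$. Therefore
\begin{equation}\label{eq:conj}
UT_l(\y_{k,0})=U\bigl(R_{l,0}^{(n)}\y_{k,0}\bigr)=\kappa_l^n\,R_{l',0}^{(n)}x
=\kappa_l^n\,T_{l'}U(\y_{k,0}).
\end{equation}
If $i$ and $j$ are not adjacent, then $\kappa_l=1$ by \eqref{eq:defT}. If they are adjacent, we can
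choose $l$ with $n=0$, because the Dynkin diagram has no triangle. In both cases $\kappa_l^n=1$.\qed

\begin{remark}
The argument also gives the action of \cite{KKOP3} for any symmetrizable Cartan matrix. There
\eqref{eq:nondeg} still holds and $\hA\ne0$ by \cite{KKOP2}, so only the appeal to the absence of
triangles has to be replaced. For $h<\infty$, using \eqref{eq:conj} with both choices of $l$ gives
$\kappa_i^{\sfc_{i,k}}\kappa_j^{\sfc_{j,k}}=1$. Adjoin a new vertex $k$, joined only to $l$ and by a
simple edge. This does not change $\kappa_l$, and it shows that $\kappa_l=1$.
\end{remark}

\section{Presentations and reflections}\label{sec:K}

This section proves Theorem~\ref{thm:B}. We first construct $\Theta_Q$ for a bipartite quiver, and then
reach all other quivers by means of the $T_i$. Put $\bA=\Z[q^{\pm1/2}]$.

\subsection{Quivers and the quantum virtual Grothendieck ring}\label{subsec:recall}
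Let $\Phi_+$ be the set of positive roots, $\sfh$ the Coxeter number, $k\mapsto k^*$ the involution
given by $w_\circ\al_k=-\al_{k^*}$, and $d(k,l)$ the distance in the Dynkin diagram. Fix parities
$\epsilon_k$ that differ at adjacent vertices, and let $\hD$ be the set of $(k,p)\in I\times\Z$ with
$p\equiv\epsilon_k\pmod 2$. We call $p$ the \emph{column} of $(k,p)$.

A \emph{Dynkin quiver} $Q$ is given by a height function $\xi\colon I\to\Z$ with $(k,\xi_k)\in\hD$ and
$|\xi_k-\xi_l|=1$ for adjacent $k,l$. Its sources and sinks are the local maxima and minima of $\xi$.
For a source $i$, the quiver $s_iQ$ is obtained by lowering $\xi_i$ by $2$. There is a reduced word
$(i_1,\dots,i_N)$ of $w_\circ$ \emph{adapted} to $Q$, meaning that each $i_t$ is a source of
$s_{i_{t-1}}\cdots s_{i_1}Q$. The Auslander--Reiten coordinates of $Q$ are a bijection
$\phi_Q\colon\hD\to\Phi_+\times\Z$ with the following properties \cite{HL,KO}.
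\begin{enumerate}
\item[(Q1)] The set $\Gamma^Q=\phi_Q^{-1}(\Phi_+\times\{0\})$ consists of the $(k,p)$ with
$\xi_{k^*}-\sfh<p\le\xi_k$. If $\phi_Q(k,p)=(\be,m)$, then $\phi_Q(k^*,p+\sfh)=(\be,m+1)$. For a source
$i$ and a sink $j$, we have $\phi_Q(i,\xi_i)=(\al_i,0)$ and $\phi_Q(j,\xi_j+2)=(\al_j,1)$.
\item[(Q2)] For a source $i$, we have $\phi_{s_iQ}^{-1}(\al_i,m)=\phi_Q^{-1}(\al_i,m-1)$, and
$\phi_{s_iQ}^{-1}(\be,m)=\phi_Q^{-1}(s_i\be,m)$ for $\be\ne\al_i$.
\end{enumerate}

The ring $\fK_q$ is an $\bA$-subalgebra of a quantum torus $\cX_q$ with bar-invariant generators
$X_{k,p}^{\pm1}$, $(k,p)\in\hD$. Given $Q$, grade $\cX_q$ by $\wt X_{k,p}=(-1)^m\be$, where
$\phi_Q(k,p)=(\be,m)$. Monomials are normalized to be bar-invariant, and are called \emph{dominant} if
they have no negative exponent. We use the following facts, the first from \cite{KO} and the others from
\cite{JLO1}.
\begin{enumerate}
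\item[(K1)] $\{X_{k,p},X_{l,s}\}=0$ whenever $p<s+d(k,l)$. (For $p\le s$ this is the commutation rule of
$\cX_q$ in terms of roots. For $s<p<s+d(k,l)$ the two variables commute and have orthogonal weights.)
\item[(K2)] $\fK_q$ has a homogeneous basis $F_q(M)$ indexed by the dominant monomials $M$. The only
dominant monomial in $F_q(M)$ is $M$, with coefficient $1$. The monomials in the \emph{fundamental
characters} $F_{k,p}=F_q(X_{k,p})$, ordered by increasing column, form another basis. Restricting either
basis to the variables indexed by $\Gamma^Q$ gives a basis of one and the same subring $\fK_{q,Q}$.
\item[(K3)] $F_{k,p}-X_{k,p}-X_{k^*,p+\sfh}^{-1}$ involves only columns strictly between $p$ and
$p+\sfh$. At $q^{1/2}=1$, the element $F_{k,p}$ is the folding of a fundamental $q$-character of
simply-laced type, and so has non-negative coefficients.
\item[(K4)] The \emph{truncation} $x\mapsto x_{\le\xi}$, which deletes all monomials involving some
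$X_{k,p}$ with $p>\xi_k$, is an injective algebra homomorphism on $\fK_{q,Q}$. It sends $F_{k,\xi_k}$ to
$X_{k,\xi_k}$.
\end{enumerate}
The construction of $\fK_q$ is invariant under diagram automorphisms and translations of the columns.
So it has an automorphism $\fD$ with $\fD(F_{k,p})=F_{k^*,p+\sfh}$. Put
$\bK_{q,Q}=\kk\otimes_\bA\fK_{q,Q}$ and
\[
\x^Q_{j,m}=F_{k,p},\qquad\text{where }\phi_Q(k,p)=(\al_j,m).
\]
Then $\fD(\x^Q_{j,m})=\x^Q_{j,m+1}$.

\subsection{The presentation}

\begin{proposition}\label{prop:bipartite}
Suppose that $Q$ is bipartite, so that $\xi$ takes values in $\{b-1,b\}$ with $b=\max\xi$. Then
$\y_{j,m}\mapsto\x^Q_{j,m}$ defines an isomorphism $\Theta_Q\colon\hA\to\bK_q$.
\end{proposition}

\begin{proof}
By (Q1), the set $\phi_Q^{-1}(\Phi_+\times\{m\})$ is the block of columns $b+(m-1)\sfh<p\le b+m\sfh$.
The element $\x^Q_{j,m}$ lies in the last column of this block if $j$ is a source, and in the first
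column otherwise. So if $F_{k,p}=\x^Q_{j,m}$ and $F_{l,s}=\x^Q_{j',m'}$ with $m<m'$, then either
$s-p=1$ and $j\ne j'$, or $s-p\ge\sfh$.

In the first case $\{F_{k,p},F_{l,s}\}=0$, by (K1) and by (K4) for the height function with values $p$
and $p+1$. In the second case, (K1) and (K3) give
\[
\{F_{k,p},F_{l,s}\}=\{X_{k^*,p+\sfh}^{-1},X_{l,s}\}.
\]
This is $q_j-q_j^{-1}$ if $(l,s)=(k^*,p+\sfh)$, that is, if $(j',m')=(j,m+1)$. Otherwise it is $0$. Thus
the $\x^Q_{j,m}$ satisfy the boson relations.

Let $J$ be the kernel of the graded homomorphism $\tf\to\bK_{q,Q}$, $\theta_j\mapsto\x^Q_{j,0}$. It
contains no non-zero scalar, and by \eqref{eq:deriv} it is stable under all $\partial_k$. By
\eqref{eq:nondeg} and induction on the degree, $J$ maps to zero in $\ff$. Hence, for every weight $\nu$,
\[
\dim\ff_\nu\le\dim(\tf/J)_\nu\le\dim(\bK_{q,Q})_\nu.
\]
Both ends equal the number of partitions of $\nu$ into positive roots, by \cite[33.1.3]{L} and (K2). So
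the Serre relations hold, and $\ff\to\bK_{q,Q}$ is an isomorphism. Applying $\fD^m$ gives the same in
level $m$. Thus $\Theta_Q$ is defined. Finally, $\hA$ is spanned by ordered products of its levels, and
by (K2) the ring $\bK_q$ is the ordered tensor product of the spaces $\fD^m(\bK_{q,Q})$. So $\Theta_Q$
is bijective.
\end{proof}

\subsection{Reflections}

\begin{proposition}\label{prop:reflect}
Suppose that the isomorphism $\Theta_Q$ exists, and let $i$ be a source of $Q$. Then
$\Theta_QT_i(\y_{j,m})=\x^{s_iQ}_{j,m}$ for all $j$ and $m$. Hence $\Theta_{s_iQ}$ exists and equals
$\Theta_QT_i$.
\end{proposition}

\begin{proof}
For $j=i$ this is (Q2). Let $j\ne i$ and $n=-\sfc_{i,j}$. Using $\fD$, we may take $m=0$. Put
\[
z=\Theta_QT_i(\y_{j,0})\in\bK_{q,Q},\qquad x=(\x^Q_{j,0})_{\le\xi},\qquad
a=(\x^Q_{i,0})_{\le\xi}=X_{i,\xi_i}.
\]
By (K4), $z_{\le\xi}=R_a^{(n)}x$ and $R_a^{n+1}x=0$. Since $i$ is a source, every variable
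$X_{k,p}\ne a$ with $p\le\xi_k$ has $p<\xi_i+d(k,i)$. By (K1), its type with respect to $a$ has second
entry $0$. So a monomial of $x$ has type $(s,t)$ with $-t$ equal to its exponent of $a$.
Lemma~\ref{lem:types} now gives
\[
z_{\le\xi}=x_0\sh n,
\]
where $x_0$ is the sum of the terms of $x$ in which $a$ has exponent $-n$. Thus no monomial of
$z_{\le\xi}$ involves $a$. Its coefficients lie in $\bA$, and by (K3) they are non-negative at
$q^{1/2}=1$.

Expand $z$ in the basis $F_q(M)$ of $\bK_{q,Q}$. By (K2), the coefficient of $F_q(M)$ is the coefficient
of $M$ in $z_{\le\xi}$. So each $M$ that occurs corresponds to a partition of $\al_j+n\al_i$ into
positive roots different from $\al_i$. The only such partition has the single part $s_i\al_j$. By (Q2),
$z=c\,\x^{s_iQ}_{j,0}$, where $c\in\bA$ is non-negative at $q^{1/2}=1$. Both $\{z,\fD z\}$ and
$\{\x^{s_iQ}_{j,0},\fD\x^{s_iQ}_{j,0}\}$ equal $q_j-q_j^{-1}$, the first by the boson relations and the
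second by (K1) and (K3). Hence $c^2=1$, and so $c=1$.
\end{proof}

Every $Q$ is obtained from a bipartite quiver by reflections at sources. To see this, start from a
bipartite height function $\xi'\ge\xi$. As long as $\xi'\ne\xi$, a vertex $i$ with $\xi'_i$ maximal
among those with $\xi'_i>\xi_i$ is a source for $\xi'$, and we lower it. So
Propositions~\ref{prop:bipartite} and \ref{prop:reflect} prove the first two assertions of
Theorem~\ref{thm:B}.

\subsection{The integral form}\label{subsec:integral}
It remains to show that $\Lambda_Q=\Theta_Q^{-1}(\fK_q)$ is stable under $B_\g$. We have
$T_i(\Lambda_{s_iQ})=\Lambda_Q$ whenever $i$ is a source, and every vertex is a source of some quiver.
So it suffices to show that $\Lambda_Q$ does not depend on $Q$.

Let $(i_1,\dots,i_N)$ be a reduced word of $w_\circ$ adapted to $Q$, and put
$P_t=T_{i_1}\cdots T_{i_{t-1}}(\y_{i_t,0})$. By Proposition~\ref{prop:reflect} and (Q2), the elements
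$\Theta_Q(P_t)$ are the $F_{k,p}$ with $(k,p)\in\Gamma^Q$. Hence $\Lambda_Q$ is generated over $\bA$ by
the $P_t$ and their shifts.

Identify $\hA[0]$ with $U_q^+(\g)$ by $\y_{j,0}=(q_j-q_j^{-1})E_j$, and let $S_i$ be Lusztig's symmetry
$T'_{i,-1}$. We recall two classical facts.
\begin{enumerate}
\item[(L1)] For $j\ne i$ and $0\le r\le n=-\sfc_{i,j}$, let
$e_r=\sum_s(-1)^sv^{-s(n-r+1)}E_i^{(s)}E_jE_i^{(r-s)}$, and let $e'_r$ be obtained by reversing the
products. Then $S_i(e'_r)=e_{n-r}$ \cite[37.2.5]{L}.
\item[(L2)] The $\bA$-algebra generated by the dual root vectors
$(q_{i_t}-q_{i_t}^{-1})S_{i_1}\cdots S_{i_{t-1}}(E_{i_t})$, $1\le t\le N$, is the dual of the divided
power form of $U_q^+(\g)$. In particular it does not depend on the reduced word
(\cite[38.2.3, 41.1]{L}, \cite[\S4]{Kim}).
\end{enumerate}
By \eqref{eq:expand}, the formula \eqref{eq:string} says that $T_i(e'_r)=v^{n/2-r}e_{n-r}$. Comparing
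with (L1) on generators, we get
\[
T_i(x)=q^{-(\al_i,\wt x)/2}S_i(x)\qquad\text{for homogeneous }x\in\cC_i.
\]
This applies whenever $x$ and $T_i(x)$ both lie in $\hA[0]$, because then
$T_i(L_{i,-1}x)=L_{i,-2}T_i(x)=0$, and $x\in\cC_i$ by \eqref{eq:kernel}. By Lemma~\ref{lem:reduced}, it
therefore applies at each step in the definition of $P_t$. So $P_t$ is the $t$-th dual root vector times
a power of $q^{1/2}$. By (L2), $\Lambda_Q$ does not depend on $Q$. This completes the proof of
Theorem~\ref{thm:B}.\qed

\end{document}
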